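\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}

\begin{document}

\title{Minimal graded Lie algebras and nilpotent local ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the finiteness problem for Kac's minimal graded Lie algebras in characteristic zero: an algorithm decides, from a finite dimensional local Lie algebra, whether its minimal graded Lie algebra is finite dimensional. Neither reductivity nor complete reducibility is assumed. The solution rests on nilpotent local ideals, which lead to an explicit bound on the degrees. In every characteristic, we also characterize finite dimensionality by means of chief factors. The algorithm applies to representations of quadratic Lie algebras, to generalized Jordan triple systems, and to homogeneous polynomial vector fields taken together with the translations.
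\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In \cite{K1}, Kac attached to each local Lie algebra $\Gamma=\Gamma_{-1}\oplus\Gamma_0\oplus\Gamma_1$ a $\mathbb{Z}$-graded Lie algebra $\g(\Gamma)$, the smallest one which is generated by $\Gamma$ and has $\Gamma$ as its part of degrees $-1,0,1$. The contragredient Lie algebras arise in this way, and Kantor \cite{Kan} used a construction of the same kind for generalized Jordan triple systems. The relations of $\g(\Gamma)$ are not given in advance. An element of high degree is zero when all its iterated brackets back to $\Gamma$ are zero. Hence one can compute the homogeneous components one after another, and the computation stops if $\g(\Gamma)$ is finite dimensional. The \emph{finiteness problem} is to tell from $\Gamma$ whether it will stop.

The answer is known under restrictions on $\Gamma$. For contragredient Lie algebras it is read from the Cartan matrix (see \cite{K1}, \cite{K2}, and \cite{WK} in positive characteristic). When $\Gamma_0$ is reductive and acts irreducibly on $\Gamma_{-1}$, one has the recognition theorems (see \cite{K1}, \cite{BGP}). Rubenthaler \cite{Ru} studied the local Lie algebras built on a representation of a quadratic Lie algebra, with emphasis on the reductive case. When $\Gamma_0$ is arbitrary and the modules $\Gamma_{\pm1}$ are not completely reducible, there is no list to consult, and we know of no earlier solution. The number of steps cannot be bounded in terms of $\dim\Gamma$. Moreover, automaton semigroups are defined by a similar recursion, and Gillibert \cite{Gi} showed that their finiteness is undecidable.

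The problem also appears for differential equations. By a theorem of Lie, a system $\dot{x}=\sum_i u_i(t)X_i(x)$ with arbitrary coefficients $u_i$ has a superposition rule exactly when the vector fields $X_i$ generate a finite dimensional Lie algebra (see, e.g., \cite{CGM}). If the $X_i$ are homogeneous polynomial fields and include the translations, this algebra is minimal, provided that we allow a wider local part. The criteria of Tanaka and Spencer (see \cite{Ta}, \cite{DR}, \cite{MMN}) decide whether a full prolongation is finite dimensional. They do not settle our question, since an infinite dimensional prolongation can have both finite and infinite dimensional subalgebras of this type.

We solve the finiteness problem in characteristic zero, for local parts of any width. We introduce nilpotent local ideals, which are found by linear algebra inside $\Gamma$, and prove that they generate nilpotent ideals of $\g(\Gamma)$, of at most exponential class. Together with the spectrum of one Casimir operator on $\Gamma$, this gives an explicit number $B$ such that $\g(\Gamma)$ is either infinite dimensional or zero in all degrees $j$ with $|j|>B$ (Theorem \ref{bound}). So the problem is decidable (Theorem \ref{decide}). We also prove a structural criterion over any field (Theorem \ref{chief}). In characteristic $p$, the algebra is finite dimensional as soon as finitely many simple modules, its chief factors, are. In characteristic zero one must add that its generators of nonzero degree act locally nilpotently.

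The sections are arranged in the following order. Section 2 recalls minimal graded Lie algebras and explains how to compute in them from the local part. In Section 3, we give examples coming from vector fields, which show what a bound has to depend on. In Section 4, we define nilpotent local ideals, establish the bound and deduce the algorithm. Section 5 is devoted to the criterion by chief factors.\\

\noindent\textbf{Notation.} Lie algebras are taken over a field $K$, whose characteristic is arbitrary unless specified. The word graded means $\mathbb{Z}$-graded, and all ideals of graded Lie algebras are understood to be graded.

We fix an integer $d\geq1$, called the \emph{width}. For a graded vector space $V=\bigoplus_iV_i$, we put
$$V^{\loc}=\bigoplus_{|i|\leq d}V_i,\qquad V_+=\bigoplus_{i>0}V_i,\qquad V_-=\bigoplus_{i<0}V_i,$$
and we call $V^{\loc}$ the \emph{local part} of $V$.

A \emph{monomial} is an iterated Lie bracket, with any bracketing, of homogeneous elements called its \emph{letters}. The ideal generated by a graded subspace $I$ is written $\langle I\rangle$, and the enveloping algebra of $\g$ is written $U(\g)$.

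\section{Local Lie algebras and minimal graded Lie algebras}

We first recall the main objects. The definition is Kac's when $d=1$.

\begin{definition}[\cite{K1}]
1. Let $\g$ be a graded Lie algebra such that $\Gamma=\g^{\loc}$ is finite dimensional. A pair $(x,y)$ of homogeneous elements of $\Gamma$ is \emph{admissible} if $|\deg x+\deg y|\leq d$. The graded space $\Gamma$, equipped with the brackets of admissible pairs, is called a \emph{local Lie algebra}.

2. Such a $\g$ is \emph{minimal} if it is generated by $\Gamma$ and every nonzero ideal of $\g$ has a nonzero local part.
\end{definition}

\begin{remark}
1. Each local Lie algebra is the local part of a minimal algebra. One takes the subalgebra generated by $\Gamma$ and divides it by the sum of all its ideals with zero local part.

2. For $d=1$, any finite dimensional $\Gamma_{-1}\oplus\Gamma_0\oplus\Gamma_1$ with an alternating graded bracket on admissible pairs, satisfying the Jacobi identity whenever all its terms are defined, is a local Lie algebra in the above sense (\cite{K1}, Proposition 4).
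\end{remark}

We say that a monomial is \emph{local} if all its submonomials, including itself and its letters, have their degrees in $[-d,d]$. The value of a local monomial in elements of $\Gamma$ is computed without leaving $\Gamma$. The next lemma reduces general monomials to local ones. It will matter that the reduction keeps the same letters.

\begin{lemma}\label{rewrite}
Let $x_1,\ldots,x_r$ be free generators of a Lie ring, with degrees in $[-d,d]$, and let $u$ be a monomial in which each $x_i$ occurs once.

1. If $|\deg u|\leq d$, then $u$ is an integral linear combination of local monomials in which each $x_i$ occurs once.

2. If $\deg u>0$, then $u$ belongs to the Lie ring generated by the local monomials of positive degree. The same holds with negative degrees.
\end{lemma}

\begin{proof}
We prove the first statement and the positive half of the second by induction on $r$. Let $P$ be the set of letters of positive degree and $Q$ the set of the remaining letters.

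If $P$ or $Q$ is empty, the degree of every submonomial lies between $0$ and $\deg u$. So $u$ is local in the first case. In the second case $Q$ is empty, and there is nothing to prove.

Suppose that neither set is empty, and let $R$ be the ideal generated by the elements $[p,q]$ with $p\in P$ and $q\in Q$. Modulo $R$, the subrings generated by $P$ and by $Q$ commute, so their sum is the whole quotient. As $R$ is homogeneous in each letter, it follows that $u\in R$. Hence $u$ is an integral combination of monomials in one bracket $[p,q]$ and the $r-2$ other letters, each occurring once. We have $|\deg p+\deg q|\leq d$. So we may regard $[p,q]$ as a new letter and apply the inductive hypothesis. Substituting $[p,q]$ back into a local monomial gives a local monomial.

The negative half follows by reversing the grading.
\end{proof}

We apply the lemma to monomials with repeated letters by treating the occurrences as different letters. The combination in the first statement can be found effectively, since the multilinear part of the free Lie ring has finite rank.

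Let $x\in\g_j$ with $j>d$. A \emph{descent} of $x$ is an element
$$[y_k,[\ldots,[y_1,x]\ldots]]$$
of degree in $[1,d]$, where the $y_i$ are homogeneous elements of $\Gamma_-$. Descents for $j<-d$ are defined symmetrically. For $d=1$, the following is the usual description of minimal algebras (see \cite{K1}).

\begin{proposition}\label{descent}
Let $\g$ be generated by its finite dimensional local part $\Gamma$.

1. The algebra $\g_+$ is generated by $\Gamma_+$, and $\g_-$ is generated by $\Gamma_-$. In particular, each $\g_j$ is finite dimensional.

2. The algebra $\g$ is minimal if and only if every nonzero element of $\g_j$ with $|j|>d$ has a nonzero descent.

3. If $\mathfrak{a}$ is an ideal with zero local part, then $\mathfrak{a}_+$ and $\mathfrak{a}_-$ are ideals.
\end{proposition}

\begin{proof}
The first statement comes from the second part of Lemma \ref{rewrite}.

The condition in the second statement clearly implies minimality. Conversely, let $x\in\g_j$, with $j>d$, have only zero descents. A bracket with a homogeneous element of $\Gamma_-$ lowers the degree by at most $d$. So a sequence of such brackets which ends in a degree at most $d$ passes through $[1,d]$. Hence $U(\g_-)x$ lies in degrees greater than $d$. So does $\langle Kx\rangle=U(\g_+)U(\g_0)U(\g_-)x$, and $x=0$ if $\g$ is minimal. The case $j<-d$ is symmetric.

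Finally, $[\Gamma,\mathfrak{a}_+]$ lies in $\mathfrak{a}$ and in positive degrees. Since $\Gamma$ generates $\g$, the space $\mathfrak{a}_+$ is an ideal, and likewise for $\mathfrak{a}_-$.
\end{proof}

\begin{remark}\label{compute}
1. Let $\g$ be minimal. By Proposition \ref{descent} and Lemma \ref{rewrite}, finitely many operations on the structure constants of $\Gamma$ decide whether a Lie polynomial in elements of $\Gamma$ is zero in $\g$. Thus $\g$ is determined by $\Gamma$, and we write $\g=\g(\Gamma)$. A basis of each $\g_j$ and the brackets between these bases are computed by linear algebra. The construction commutes with extension of scalars.

2. Let $b\geq0$ be an integer. If $\g_j=0$ for $b<|j|\leq b+d$, then $\g_j=0$ for all $|j|>b$. Indeed, for $j>d$ we have $\g_j=\sum_{i=1}^d[\g_i,\g_{j-i}]$, and similarly in negative degrees.
\end{remark}

\begin{definition}
A \emph{local ideal} of $\Gamma$ is a graded subspace $I$ such that $[x,y]\in I$ for every admissible pair with $x\in\Gamma$ and $y\in I$.
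\end{definition}

\begin{proposition}\label{ideals}
Let $I$ be a local ideal of $\Gamma$ and $\g=\g(\Gamma)$. Then $\langle I\rangle^{\loc}=I$. There is a largest ideal $\widehat{I}$ of $\g$ with local part $I$, and $\g/\widehat{I}=\g(\Gamma/I)$.
\end{proposition}

\begin{proof}
The ideal $\langle I\rangle$ is spanned by the monomials in elements of $\Gamma$ having a letter in $I$. By Lemma \ref{rewrite}, its local part is spanned by local monomials of this kind, and their values lie in $I$. Let $\widehat{I}$ be the sum of all ideals with local part $I$. Then $\g/\widehat{I}$ is generated by its local part $\Gamma/I$, and it has no nonzero ideal with zero local part.
\end{proof}

\section{Examples related to vector fields}

In this section $K$ has characteristic zero. We give the variables $x_1,\ldots,x_n$ positive integral degrees, and we write $\partial_i$ for $\partial/\partial x_i$. The Lie algebra of polynomial vector fields is then graded, with $\deg\partial_i=-\deg x_i$, and its homogeneous components are finite dimensional.

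\begin{proposition}\label{fields}
Let $\g$ be generated by $\partial_1,\ldots,\partial_n$ and by finitely many homogeneous polynomial vector fields. Choose $d$ so that all these generators have their degrees in $[-d,d]$. Then $\g$ is minimal. Its local part is the smallest graded space which contains the generators and is closed under the brackets of admissible pairs.
\end{proposition}

\begin{proof}
The operator $\ad\partial_i$ differentiates the coefficients of a vector field. So a nonzero ideal contains a nonzero constant field, and such a field lies in the local part. The last statement is a consequence of Lemma \ref{rewrite}.
\end{proof}

In the two examples below, all variables have degree $1$ and $d=1$. The first one shows that the degrees of a finite dimensional $\g(\Gamma)$ are not bounded by any function of $\dim\Gamma$.

\begin{example}[An integral parameter]\label{weight}
Let $\lambda\in K$, and let $\g$ be generated by $\partial_x$, $\partial_y$ and
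$$e=x^2\partial_x+\lambda xy\,\partial_y.$$
The fields $\partial_x$, $e$ and $[\partial_x,e]=2x\partial_x+\lambda y\partial_y$ span a copy of $\mathfrak{sl}_2$, and
$$[e,x^k\partial_y]=(k-\lambda)x^{k+1}\partial_y.$$
If $\lambda$ is a nonnegative integer, then $\dim\g=\lambda+4$ and $\g_{\lambda-1}\neq0$. Otherwise $\g$ is infinite dimensional. In all cases $\dim\Gamma\leq6$. This family goes back to Lie's classification of vector fields in the plane.
\end{example}

The second example shows that large degrees occur even without a semisimple part.

\begin{example}[Triangular fields]\label{triangular}
Let $n\geq2$, and let $\g$ be generated by $\partial_1,\ldots,\partial_n$ and the fields $x_i^2\partial_{i+1}$ for $i<n$. If we give $x_i$ the auxiliary weight $2^i-1$, all the generators have negative weight. Hence $\g$ is finite dimensional and nilpotent. For $2\leq i<n$,
$$[x_1^a\partial_i,[x_1^a\partial_i,x_i^2\partial_{i+1}]]=2x_1^{2a}\partial_{i+1}.$$
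Starting from $x_1^2\partial_2$, we obtain $x_1^{2^{n-1}}\partial_n\in\g$. So the degree $2^{n-1}-1$ occurs, while $\dim\Gamma\leq n\binom{n+2}{2}$.
\end{example}

\section{Nilpotent local ideals}

We now show that the two phenomena of the preceding section account for all the large degrees of a finite dimensional minimal algebra. Throughout, $\g=\g(\Gamma)$ and $m=\dim\Gamma\geq1$.

\begin{definition}
A local ideal $I$ of $\Gamma$ is \emph{nilpotent} if there is a chain of local ideals
$$I=I_1\supseteq I_2\supseteq\cdots\supseteq I_{c+1}=0$$
such that $[x,y]\in I_{k+1}$ for every admissible pair with $x\in I$ and $y\in I_k$, $1\leq k\leq c$.
\end{definition}

After removing repetitions from the chain, we may assume that $c\leq\dim I$. The local part of a nilpotent ideal of $\g$ is a nilpotent local ideal, as one sees from the local parts of its lower central series. The following converse is our main tool. It does not assume that $\g$ is finite dimensional.

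\begin{proposition}\label{class}
Let $I$ be a nilpotent local ideal with a chain of length $c\geq1$ as above. Then $\langle I\rangle$ is nilpotent of class at most $2^{c-1}$.
\end{proposition}

\begin{proof}
We consider monomials in elements of $\Gamma$ in which some letters, all belonging to $I$, are marked. We claim that, for $0\leq k\leq c$, a local monomial with more than $2^{k-1}$ marked letters has its value in $I_{k+1}$.

For $k=0$, there is at least one marked letter, and the claim holds because $I$ is a local ideal.

Let $k\geq1$. Choose a smallest submonomial with more than $2^{k-1}$ marked letters. It is not a letter, so it has the form $[u,v]$. Each of $u$ and $v$ has at most $2^{k-1}$ marked letters. Consequently both have at least one, and their values lie in $I$. One of them has more than $2^{k-2}$ marked letters, so its value lies in $I_k$ by induction. The pair $(u,v)$ is admissible, whence $[u,v]\in I_{k+1}$. Since $I_{k+1}$ is a local ideal, the value of the whole monomial lies in it as well. This proves the claim.

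Put $r=2^{c-1}+1$. The $r$-th term of the lower central series of $\langle I\rangle$ is an ideal of $\g$, spanned by monomials with at least $r$ marked letters. By Lemma \ref{rewrite}, each element of its local part is a combination of local monomials with at least $r$ marked letters. These have their values in $I_{c+1}=0$. As $\g$ is minimal, the ideal is zero.
\end{proof}

Nilpot local ideals can be located inside $\Gamma$. For $x\in\Gamma$, let $a(x)\in\mathrm{End}(\Gamma)$ be the restriction of $\ad x$ to $\Gamma$, followed by the projection of $\g$ onto $\Gamma$. It only involves brackets of admissible pairs. Let $\mathcal{A}$ be the unital subalgebra of $\mathrm{End}(\Gamma)$ generated by the $a(x)$ and the projections onto the homogeneous components. The local ideals are precisely the $\mathcal{A}$-submodules of $\Gamma$.

\begin{lemma}\label{nilradical}
There is a largest nilpotent local ideal $N$ of $\Gamma$. In characteristic zero,
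\begin{equation}\label{trace}
N=\{x\in\Gamma\mid\tr\big(a(ux)\,v\big)=0\ \text{for all }u,v\in\mathcal{A}\}.
\end{equation}
\end{lemma}

\begin{proof}
We show that a local ideal $I$ is nilpotent if and only if $a(I)\subseteq\rad\mathcal{A}$. If $I$ is nilpotent, each element of $a(I)$ sends every term of the chain of submodules $\Gamma\supseteq I_1\supseteq\cdots\supseteq I_{c+1}=0$ into the next one. The elements of $\mathcal{A}$ with this property form a nilpotent ideal, so they lie in $\rad\mathcal{A}$. Conversely, if $a(I)\subseteq\rad\mathcal{A}$, we take $I_k=(\rad\mathcal{A})^{k-1}I$.

Thus $N$ is the largest submodule contained in $a^{-1}(\rad\mathcal{A})$. In characteristic zero, $\rad\mathcal{A}$ is the kernel of the trace form of the faithful module $\Gamma$, by Dickson's criterion. This gives (\ref{trace}).
\end{proof}

For the rest of this section, $K$ has characteristic zero. We put
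$$\overline{\g}=\g/\widehat{N}=\g(\Gamma/N).$$
By (\ref{trace}) and Remark \ref{compute}, both $N$ and $\overline{\g}$ commute with extension of scalars.

In the next three lemmas, we assume that $K$ is algebraically closed and that $\g$ is finite dimensional. We denote by $\rr$ the solvable radical of $\g$ and by $\n$ its largest nilpotent ideal. We use three classical facts. First, $[\g,\rr]\subseteq\n$. Secondly, $\n$ is the set of ad-nilpotent elements of $\rr$ (for both, see \cite{Bou}, Chapter I, \S5). Thirdly, a completely reducible group of automorphisms of $\g$ leaves some Levi subalgebra invariant (Mostow \cite{Mo}).

Let $\theta$ be the automorphism acting on $\g_j$ by $2^j$. A subspace is $\theta$-stable if and only if it is graded. Hence $\rr$ and $\n$ are graded, and there is a graded Levi subalgebra $\s$. Since the derivations of $\s$ are inner, there is $H\in\s_0$ with $[H,x]=jx$ for $x\in\s_j$. It is semisimple, so it lies in a Cartan subalgebra of $\s$, and this Cartan subalgebra is contained in $\s_0$.

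Let $V$ be a finite dimensional graded $\s$-module with degree operator $E$. The operator $E-H$ is diagonalizable and commutes with $\s$. On each of its eigenspaces, all $\s$-submodules are graded. So $V$ is a direct sum of graded simple $\s$-modules, on each of which $E-H$ is a scalar. In particular, we can write
$$\g=\s\oplus\z\oplus\n,\qquad\rr=\z\oplus\n,$$
where $\z$ is a graded $\s$-submodule. We have $[\s,\z]\subseteq\z\cap\n=0$. Homogeneous elements of nonzero degree are ad-nilpotent, so $\z\subseteq\g_0$.

\begin{lemma}\label{reductive}
We have $\n=\widehat{N}$. The algebra $\overline{\g}$ is reductive, and $\overline{\g}_j=0$ for $|j|>2dm^2$.
\end{lemma}

\begin{proof}
The local ideal $\n^{\loc}$ is nilpotent, so it is contained in $N$. By Proposition \ref{class}, $\langle N\rangle\subseteq\n$. Hence $\n^{\loc}=N$ and $\n\subseteq\widehat{N}$.

The algebra $\g/\n$ is the product of $\s$ and an abelian algebra concentrated in degree zero. Its ideal $\widehat{N}/\n$ has zero local part. By Proposition \ref{descent}, it is the sum of an ideal in positive degrees and an ideal in negative degrees. These are nilpotent ideals of $\s$, so they vanish. Thus $\n=\widehat{N}$, and $\overline{\g}$ is reductive.

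The rank of $\s$ is at most $\dim\s_0\leq m$. A semisimple Lie algebra of rank $l$ has dimension at most $4l^2$, as the list of simple types shows. The Killing form pairs $\s_+$ with $\s_-$, so $\dim\s_+\leq2m^2$. Now $\s\simeq\g/\rr$ is generated by its local part. If $\s_j\neq0$ with $j>0$, there is a nonzero monomial $[y_k,[\ldots,[y_2,y_1]\ldots]]$ of degree $j$ with letters of degrees in $[1,d]$. Its $k$ successive inner brackets are nonzero and have different positive degrees. Therefore $j\leq dk\leq d\dim\s_+\leq2dm^2$. Negative degrees are symmetric.
\end{proof}

\begin{lemma}\label{generate}
Let $M$ be the sum of all graded simple $\s$-submodules of $\n$ with nonzero local part. Then $\n$ is spanned by the monomials with at most $2^{m-1}$ letters, all in $M$.
\end{lemma}

\begin{proof}
Decomposing $\n$ into graded simple $\s$-modules, we see that $N\subseteq M$. Each simple module in the definition of $M$ is generated by its local part, which lies in $N$. So $M\subseteq\langle N\rangle$.

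For $z\in\z$, the map $\ad z$ is an endomorphism of degree zero of the $\s$-module $\n$, and hence preserves $M$. So the subalgebra $\mathfrak{a}$ generated by $M$ is normalized by $\s$ and $\z$. We also have $[\z,\z]\subseteq\n_0\subseteq N$. It follows that $\s\oplus\z\oplus\mathfrak{a}$ is a subalgebra. It contains $\Gamma=\s^{\loc}\oplus\z\oplus N$, so it equals $\g$. We get $\n=\mathfrak{a}=\langle N\rangle$. By Proposition \ref{class}, this algebra has class at most $2^{m-1}$.
\end{proof}

To bound the degrees in $M$, we introduce two numbers. Their definition only requires that $\overline{\g}$ be finite dimensional and reductive. It does not use a Levi subalgebra of $\g$, nor any finiteness of $\g$. Put $\overline{\s}=[\overline{\g},\overline{\g}]$ and
$$\kappa=\sum_jj^2\dim\overline{\s}_j.$$
Choose homogeneous bases $(u_i)$ and $(v_i)$ of $\overline{\s}$ which are dual for its Killing form, and lift them to homogeneous elements $\widetilde{u}_i$ and $\widetilde{v}_i$ of $\g$. The operator
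$$C=\sum_i\ad\widetilde{u}_i\circ\ad\widetilde{v}_i$$
has degree zero, so it acts on $\Gamma$. We let $\omega$ be the largest number among $0$ and the rational eigenvalues of $C$ on $\Gamma$.

\begin{lemma}\label{casimir}
If $M_j\neq0$, then $|j|\leq d+2\sqrt{\kappa\omega}$.
\end{lemma}

\begin{proof}
By Lemma \ref{reductive}, the projection $\g\rightarrow\overline{\g}$ has kernel $\n$ and maps $\s$ isomorphically onto $\overline{\s}$. So the elements $\widetilde{u}_i$ and $\widetilde{v}_i$ agree modulo $\n$ with dual bases of $\s$. The ideal $\n$ acts by zero on the successive quotients of the chain
$$\g\supseteq\n\supseteq[\n,\n]\supseteq[\n,[\n,\n]]\supseteq\cdots\supseteq0.$$
Hence $C$ and the Casimir element of $\s$ induce the same operators on these quotients, and they have the same eigenvalues on $\Gamma$.

Let $V\subseteq\n$ be a graded simple $\s$-module with $V^{\loc}\neq0$, and let $\lambda$ be its highest weight. The Casimir element acts on $V$ by the rational number $(\lambda,\lambda+2\rho)$, where $\rho$ is the half sum of the positive roots. This number is an eigenvalue of $C$ on $\Gamma$. So every weight $\mu$ of $V$ satisfies
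$$(\mu,\mu)\leq(\lambda,\lambda)\leq(\lambda,\lambda+2\rho)\leq\omega.$$
The roots take integral values on $H$, so $H$ lies in the rational span of the coroots. The Killing form is positive definite there, and $(H,H)=\kappa$. The Cauchy--Schwarz inequality gives $|\mu(H)|\leq\sqrt{\kappa\omega}$.

As $E-H$ is a scalar on $V$, any two degrees of $V$ differ by at most $2\sqrt{\kappa\omega}$. One of these degrees lies in $[-d,d]$, and the lemma follows.
\end{proof}

We can now state the main result, in which no finiteness is assumed.

\begin{theorem}\label{bound}
Let $\Gamma$ be a local Lie algebra of width $d$ and dimension $m\geq1$ over a field of characteristic zero. Then $\g=\g(\Gamma)$ is finite dimensional if and only if both of the following conditions hold.

1. The algebra $\overline{\g}=\g(\Gamma/N)$ is reductive and vanishes in all degrees $j$ with $|j|>2dm^2$.

2. The algebra $\g$ vanishes in all degrees $j$ with $|j|>B$, where
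$$B=\max\Big\{2dm^2,\ \big\lfloor2^{m-1}\big(d+2\sqrt{\kappa\omega}\big)\big\rfloor\Big\}.$$
\end{theorem}

\begin{proof}
The conditions are sufficient because each $\g_j$ is finite dimensional. For the necessity, we may assume that $K$ is algebraically closed. The first condition is Lemma \ref{reductive}. The same lemma bounds the degrees of $\g/\n$ by $2dm^2$ in absolute value. By Lemmas \ref{generate} and \ref{casimir}, those of $\n$ are bounded by $2^{m-1}(d+2\sqrt{\kappa\omega})$.
\end{proof}

\begin{remark}
Example \ref{weight} shows that $B$ must depend on a quantity such as $\omega$. For an integer $\lambda\geq2$ in that example, $\kappa=2$ and the Casimir eigenvalue on the radical is $\lambda(\lambda+2)/8$. So $2\sqrt{\kappa\omega}=\sqrt{\lambda(\lambda+2)}$ has the right order. In Example \ref{triangular} we have $\kappa=\omega=0$, so the factor $2^{m-1}$ cannot be replaced by a polynomial in $m$.
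\end{remark}

\begin{theorem}\label{decide}
There is an algorithm which, given the structure constants of a local Lie algebra $\Gamma$ over a number field, decides whether $\g(\Gamma)$ is finite dimensional, and computes its multiplication table when it is.
\end{theorem}

\begin{proof}
We may assume that $\Gamma\neq0$. Compute $\mathcal{A}$, and then $N$ by (\ref{trace}). By Remark \ref{compute}, we can compute any given component of $\overline{\g}=\g(\Gamma/N)$. Test whether $\overline{\g}_j=0$ for $2dm^2<|j|\leq2dm^2+d$. If so, $\overline{\g}$ is finite dimensional and completely known. In that case, test whether it is the direct sum of its center and its derived algebra, the latter having a nondegenerate Killing form. If one of these tests fails, $\g(\Gamma)$ is infinite dimensional by Theorem \ref{bound}.

Otherwise, express dual homogeneous bases of $\overline{\s}$ as Lie polynomials in elements of $\Gamma/N$, and lift the letters to $\Gamma$. Lemma \ref{rewrite} gives the matrix of $C$ on $\Gamma$. From it we obtain $\omega$, and hence $B$. Finally, test whether $\g_j=0$ for $B<|j|\leq B+d$. By Theorem \ref{bound} and Remark \ref{compute}, this holds if and only if $\g(\Gamma)$ is finite dimensional. The multiplication table is then computed as in that remark.
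\end{proof}

Combining Theorem \ref{decide} with Proposition \ref{fields}, we obtain:

\begin{corollary}
Let $X_1,\ldots,X_k$ be polynomial vector fields over a number field, homogeneous for some positive integral degrees of the variables. It is decidable whether $\partial_1,\ldots,\partial_n,X_1,\ldots,X_k$ generate a finite dimensional Lie algebra.
\end{corollary}

Homogeneity can be dropped if the Euler field $\sum_ix_i\partial_i$ is one of the $X_j$. In that case the homogeneous components of all the $X_j$ belong to the generated algebra.

\begin{example}[Quadratic Lie algebras and triple systems]
Let $\mathfrak{a}$ be a finite dimensional Lie algebra with a nondegenerate invariant symmetric form $(\,,)$, and let $V$ be a finite dimensional $\mathfrak{a}$-module. Then $V^\ast\oplus\mathfrak{a}\oplus V$ is a local Lie algebra of width $1$, with $[v,\varphi]\in\mathfrak{a}$ defined by $([v,\varphi],x)=\varphi(xv)$ (see \cite{Ru}). Over a number field, Theorem \ref{decide} decides whether its minimal algebra is finite dimensional, for arbitrary $\mathfrak{a}$ and $V$. In the same way, it decides whether a finite dimensional generalized Jordan triple system has finite order in the sense of Kantor \cite{Kan}, that is, whether the associated graded Lie algebra has only finitely many nonzero components.
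\end{example}

In the case opposite to the reductive one, no computation outside $\Gamma$ is needed.

\begin{corollary}
Suppose that every element of $\Gamma_0$ acts nilpotently on $\Gamma$. Then $\g(\Gamma)$ is finite dimensional if and only if $N=\Gamma$.
\end{corollary}

\begin{proof}
If $N=\Gamma$, then $\g$ is nilpotent by Proposition \ref{class} and finitely generated, so it is finite dimensional.

Conversely, let $\g$ be finite dimensional. The hypothesis is preserved by extension of scalars, so we take $K$ algebraically closed. For $x\in\g_0$, the derivation $\ad x$ is nilpotent on the generators, hence on $\g$. Since $\g_0$ contains a Cartan subalgebra of $\s$, we have $\s=0$. The elements of $\z$ are ad-nilpotent elements of $\rr$, so $\z=0$. Therefore $\g=\n$ and $N=\Gamma$.
\end{proof}

\section{Chief factors of minimal algebras}

The proof of Theorem \ref{bound} depends on the Levi decomposition. We now give a criterion which holds over any field. Choose a chain of local ideals
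$$0=I_0\subsetneq I_1\subsetneq\cdots\subsetneq I_r=\Gamma$$
which cannot be refined.

\begin{definition}
The \emph{chief factors} of $\g=\g(\Gamma)$ associated with this chain are the images $L_k$ of $\langle I_k\rangle$ in $\g/\widehat{I}_{k-1}$, for $1\leq k\leq r$.
\end{definition}

Each $L_k$ is a minimal nonzero ideal of $\g/\widehat{I}_{k-1}$. Indeed, a nonzero ideal contained in it has a nonzero local part by Proposition \ref{ideals}. This local part must be $I_k/I_{k-1}$, which generates $L_k$. Thus the $L_k$ are simple graded $\g$-modules.

They need not exhaust $\g$, because $\widehat{I}_k$ may be much larger than $\langle I_k\rangle+\widehat{I}_{k-1}$. The next lemma describes the difference for $k=1$. We write $J=L_1=\langle I_1\rangle$ and $\g'=\g/\widehat{I}_1$. The ideal $\widehat{I}_1/J$ of $\g/J$ has zero local part. By Proposition \ref{descent}, it is the direct sum of two ideals $Q^+$ and $Q^-$, lying in degrees greater than $d$ and less than $-d$ respectively. Let $\kk^{\pm}$ be their inverse images in $\g$.

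\begin{lemma}\label{step}
Suppose that $J$ and $\g'$ are finite dimensional.

1. If $J$ is not abelian, then $\g$ is finite dimensional.

2. If $J$ is abelian, then $\kk^+$ and $\kk^-$ are abelian. In this case $Q^{\pm}$ is a $\g'$-module, and it is finitely generated over $U(\g'_{\pm})$.
\end{lemma}

\begin{proof}
Suppose that $J$ is not abelian, and let $Z$ be the centralizer of $J$ in $\widehat{I}_1$. It is an ideal of $\g$, of finite codimension in $\widehat{I}_1$. We have $Z\cap J=0$ because $J$ is a minimal ideal. As $Z^{\loc}\subseteq I_1\subseteq J$, the local part of $Z$ is zero. Hence $Z=0$, and $\g$ is finite dimensional.

Suppose now that $J$ is abelian. The ideal $\kk^+$ is spanned by $J$ and by homogeneous elements of degree greater than $d$. So the ideal $[\kk^+,J]\subseteq J$ is zero in the lowest degree of $J$, and therefore $[\kk^+,J]=0$. It follows that $[\kk^+,\kk^+]$ is an ideal lying in degrees greater than $2d$. By minimality, it is zero.

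Thus $Q^+$ is abelian. It commutes with $Q^-$, since they are ideals with zero intersection. So it is a $\g'$-module. Finally, $Q^+$ is the kernel of the surjection $(\g/J)_+\rightarrow\g'_+$. The first of these Lie algebras is finitely generated by Proposition \ref{descent}. The second is finite dimensional, hence finitely presented. So the kernel is finitely generated as an ideal, that is, as a $U(\g'_+)$-module. The arguments for $\kk^-$ and $Q^-$ are symmetric.
\end{proof}

\begin{theorem}\label{chief}
Let $\Gamma$ be a local Lie algebra over a field $K$, and let $L_1,\ldots,L_r$ be the chief factors of $\g=\g(\Gamma)$ associated with a chain as above.

1. If $K$ has characteristic $p>0$, then $\g$ is finite dimensional if and only if $L_1,\ldots,L_r$ are finite dimensional.

2. If $K$ has characteristic zero, then $\g$ is finite dimensional if and only if $L_1,\ldots,L_r$ are finite dimensional and $\Gamma_-\oplus\Gamma_+$ is spanned by homogeneous elements which act locally nilpotently on $\g$.
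\end{theorem}

\begin{proof}
The conditions are clearly necessary. We prove the converse by induction on $r$, the case $r=0$ being trivial. The algebra $\g'=\g(\Gamma/I_1)$ has the chief factors $L_2,\ldots,L_r$, and it inherits the condition of local nilpotency. So it is finite dimensional. By Lemma \ref{step}, we may assume that $J$ is abelian. By symmetry, it is enough to show that $Q^+$ is finite dimensional.

Let $K$ have characteristic $p$, and let $x\in\g$ be homogeneous of positive degree. For each $a\geq0$, the operator $D=(\ad x)^{p^a}$ is a derivation of $\g$ of degree $p^a\deg x$. For large $a$, the space $D(\Gamma)$ lies in degrees greater than $d$ and than all the degrees of $\g'$. Hence $D(\Gamma)\subseteq\kk^+$. Since $\Gamma$ generates $\g$ and $\kk^+$ is an ideal, we get $D(\g)\subseteq\kk^+$. As $\kk^+$ is abelian, for $y\in\g$ and $u\in\kk^+$ we have
$$D[y,u]=[Dy,u]+[y,Du]=[y,Du].$$
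Thus $D(\kk^+)$ is an ideal of $\g$. The degrees of $\kk^+$ are bounded below, because $J$ is finite dimensional. So for large $a$ this ideal has zero local part, and it vanishes. We have shown that every homogeneous element of $\g'_+$ acts nilpotently on $Q^+$. By the Poincar\'e--Birkhoff--Witt theorem, the finitely generated $U(\g'_+)$-module $Q^+$ is finite dimensional.

Let $K$ have characteristic zero. We use the standard exponentiation argument for integrable modules (see \cite{K2}, \S3.8). Let $F$ be the set of ad-nilpotent elements of $\g'$ which act locally nilpotently on $Q^+$, and let $S$ be its linear span. For $x,y\in F$ and $t\in K$, the element $\exp(t\ad x)y$ is ad-nilpotent and acts on $Q^+$ as $\exp(tx)\,y\exp(-tx)$. Hence it belongs to $F$. It is a polynomial in $t$ and $K$ is infinite, so its coefficient $[x,y]$ belongs to $S$. Therefore $S$ is a subalgebra. It contains the image of $\Gamma_+$ by hypothesis, and hence it contains $\g'_+$. Since $S$ has a finite basis of elements acting locally nilpotently, the Poincar\'e--Birkhoff--Witt theorem shows that $U(S)v$ is finite dimensional for each $v\in Q^+$. As $Q^+$ is finitely generated over $U(\g'_+)$, it is finite dimensional.
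\end{proof}

The additional condition in characteristic zero cannot be omitted.

\begin{example}
Let $K$ have characteristic zero and $d=1$. Put $\deg x=1$ and $\deg y=\deg z=-1$, and consider
$$f=\partial_x,\qquad h=2x\partial_x+y\partial_z,\qquad e=x^2\partial_x+xy\,\partial_z.$$
These fields span a copy of $\mathfrak{sl}_2$. For $k\geq1$,
$$(\ad e)^k\partial_y=-(k-1)!\,x^k\partial_z.$$
So they generate, together with $\partial_y$, the infinite dimensional algebra
$$\g=\mathfrak{sl}_2\oplus K\partial_y\oplus K[x]\partial_z.$$
Its local part has the basis $f,h,e,\partial_y,\partial_z$. It is minimal, since $x^k\partial_z$ has the descent $k!\,\partial_z$. For the chain
$$0\subset K\partial_z\subset K\partial_y\oplus K\partial_z\subset\Gamma,$$
we have $\widehat{I}_1=K[x]\partial_z$, and the chief factors have dimensions $1$, $1$ and $3$. In characteristic $p>2$, the same vector fields generate a finite dimensional algebra, in agreement with Theorem \ref{chief}.
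\end{example}

\begin{remark}
In characteristic $p$, Theorem \ref{chief} reduces the finiteness problem to the chief factors. We do not obtain an algorithm in that case, because we have no analogue of Lemma \ref{reductive} for the nonabelian ones.
\end{remark}

\end{document}
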